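\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[A Short Proof for Sublinear FDEs]{A Short Proof of the Growth Theorem for Sublinear Functional and Volterra Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Appleby and Patterson showed that positive solutions of a sublinear delay or Volterra differential equation with finite positive measure grow like those of the ordinary differential equation obtained by moving all the mass to the origin. We give a half-page proof. One integration shows that the solution $x$ is asymptotic to the total mass times $\int_0^t f(x(r))\,dr$, where $f$ is the nonlinearity, and the chain rule then yields the upper and lower bounds together. The hypothesis that $f$ is asymptotic to a function whose derivative tends to zero turns out to be unnecessary. The same argument covers decreasing nonlinearities, and slowly varying ones with unbounded delay.
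\end{abstract}
\maketitle

\section{Introduction}
This note concerns the rate at which solutions of
\begin{equation}\label{functional}
\begin{split}
x'(t)&=\int_{[0,\tau]}\mu_1(ds)f(x(t-s))+\int_{[0,t]}\mu_2(ds)f(x(t-s)),\quad t>0;\\
x(t)&=\psi(t),\quad t\in[-\tau,0],
\end{split}
\end{equation}
tend to infinity. Here $\tau\in(0,\infty)$, the functions $f$ and $\psi$ are positive and continuous, and $\mu_1,\mu_2$ are non-negative measures of combined mass $M\in(0,\infty)$. Put
\begin{equation}\label{capF}
F(x)=\int_1^x\frac{dv}{f(v)},\quad x>0,
\end{equation}
so that positive solutions of $y'=Mf(y)$ satisfy $F(y(t))=Mt+F(y(0))$. The main theorem of Appleby and Patterson \cite[Theorem 4]{AP} says that the memory in \eqref{functional} does not alter this rate.\footnote{Theorem numbers and descriptions of proofs refer to the arXiv version of \cite{AP}.} Precisely, if
\begin{equation}\label{APhyp}
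f\sim\phi\ \text{ for a positive $C^1$ function $\phi$ with $\phi'>0$ and $\lim_{x\to\infty}\phi'(x)=0$},
\end{equation}
then
\begin{equation}\label{limit}
\lim_{t\to\infty}x(t)=\infty,\qquad \lim_{t\to\infty}\frac{F(x(t))}{Mt}=1.
\end{equation}

For increasing $f$, the upper bound in \eqref{limit} follows from Bihari's inequality \cite{Bihari}, so the substance of the theorem is the lower bound. (For earlier estimates of this kind see Lipovan \cite{Lipovan} and the discussion in \cite{AP}.) The proof in \cite{AP} works with the differential equation and compares $\phi(x(t-s))$ with $\phi(x(t))$. It first shows that $x$ is monotone, then splits the memory integral and estimates a remainder to bound $x'/\phi(x)$ from above. This bound is fed into a mean value argument, which uses $\phi'\to0$, to bound the same quotient from below. Finally one integrates and passes from $\int dv/\phi(v)$ back to $F$. The later papers \cite{APHW,APmemory,APpert} treat second order terms, infinite mass and forcing. In particular, \cite{APpert} obtains upper bounds from the integrated equation by a Bihari argument applied to $\int\phi(x(r))\,dr$, but takes its lower bound from \cite{AP}.

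We never compare the values of the nonlinearity at two different times. Instead we use
\begin{equation}\label{defu}
u(t)=\int_0^t f(x(r))\,dr,\quad t\geq0,
\end{equation}
and observe that sublinearity of $f$ alone gives $x\sim Mu$. The pair of relations
\[
u'=f(x),\qquad x\sim Mu
\]
contains no delay. The theorem follows on differentiating $F(au)$ and $F(bu)$ for constants $a<M<b$.

The function $u$ is the usual auxiliary function in Bihari's argument, and its use for the upper bound is as in \cite{APpert}. The remark that sublinearity forces a vanishing logarithmic derivative, which makes time shifts negligible, appears in \cite{AP}, where it is applied to $x$ and $y$. What is new, as far as we know, is to apply that remark to $u$. This turns Bihari's inequality $x\leq c+Mu$ into an asymptotic equality, so that his argument runs in both directions.

Section~\ref{sec.prelim} fixes the hypotheses. Sections~\ref{sec.general} and~\ref{sec.RV} state the results, and Section~\ref{sec.example} gives an example outside the scope of \eqref{APhyp}. The main theorem is proved in Section~\ref{sec.inc}, using only Section~\ref{sec.prelim}. Sections~\ref{sec.dec} and~\ref{sec.just} contain the remaining proofs.

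\section{Preliminaries and Discussion of Hypotheses}\label{sec.prelim}
We write $g\sim h$ if $g/h\to1$ at infinity. The following assumptions are in force throughout:
\begin{gather}
\mu_1,\mu_2\geq0\text{ are Borel measures},\quad M:=\mu_1([0,\tau])+\mu_2([0,\infty))\in(0,\infty);\label{H1}\\
f\in C([0,\infty);(0,\infty)),\qquad \psi\in C([-\tau,0];(0,\infty));\label{H2}\\
\lim_{x\to\infty}f(x)/x=0.\label{H3}
\end{gather}
We regard $\mu_1$ as vanishing outside $[0,\tau]$ and set $\mu=\mu_1+\mu_2$, a measure of total mass $M$. The function $F$ is $C^1$ and strictly increasing. By \eqref{H3} it tends to infinity, so $F^{-1}$ is defined on $[0,\infty)$.

A \emph{solution} is a continuous function $x:[-\tau,\infty)\to[0,\infty)$ which equals $\psi$ on $[-\tau,0]$, is locally absolutely continuous on $[0,\infty)$, and satisfies \eqref{functional} almost everywhere. Existence is standard, since $f$ is continuous and grows at most linearly \cite[Chapter 12]{GLS}. Our results hold for every solution, so uniqueness plays no part.

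\begin{definition}
A positive function is \emph{asymptotically increasing} (respectively, \emph{decreasing}) if it is asymptotic at infinity to a positive non-decreasing (respectively, non-increasing) function.
\end{definition}

We use this notion in just one way. Let $y(t)\leq z(t)$ for large $t$, with $y(t)\to\infty$. If $g$ is asymptotic to a non-decreasing $\phi$, then $g(y)/g(z)\sim\phi(y)/\phi(z)\leq1$, so
\begin{equation}\label{mono}
g(y(t))\leq(1+o(1))\,g(z(t)).
\end{equation}
For asymptotically decreasing $g$ the same holds with $y$ and $z$ exchanged.

If \eqref{APhyp} holds, then $f$ is asymptotically increasing. It also satisfies \eqref{H3}, because $\phi(x)=\phi(1)+\int_1^x\phi'(v)\,dv=o(x)$. These two consequences of \eqref{APhyp} are all that we need.

\section{General Results}\label{sec.general}
By the last remark, our first theorem contains \cite[Theorem 4]{AP}.

\begin{theorem}\label{thm.main}
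Assume \eqref{H1}--\eqref{H3}, and let $f$ be asymptotically increasing. Then every solution $x$ of \eqref{functional} satisfies
\[
\lim_{t\to\infty}x(t)=\infty,\qquad \lim_{t\to\infty}\frac{F(x(t))}{Mt}=1.
\]
\end{theorem}

As in \cite[Theorem 5]{AP}, one further condition allows this limit to be inverted.

\begin{corollary}\label{cor.inv}
If, in the setting of Theorem~\ref{thm.main}, $\limsup_{x\to\infty}f(x)F(x)/x<\infty$, then $x(t)\sim F^{-1}(Mt)$.
\end{corollary}

The two derivatives computed in the proof of Theorem~\ref{thm.main} also deal with nonlinearities which do not increase.

\begin{theorem}\label{thm.dec}
Assume \eqref{H1} and \eqref{H2}, and let $x\mapsto f(x)/x^\beta$ be asymptotically decreasing for some $\beta<1$. Then every solution $x$ of \eqref{functional} satisfies $x(t)\to\infty$ and $x(t)\sim F^{-1}(Mt)$.
\end{theorem}

The case $\beta=0$ contains \cite[Theorem 6]{AP}. For $\beta\in(0,1)$ the hypothesis occurs in \cite{AP} as a test for the condition in Corollary~\ref{cor.inv}, and is used there together with \eqref{APhyp}.

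\section{Results with Regular Variation}\label{sec.RV}
We write $f\in\mathrm{RV}_\infty(\rho)$ if $f(\lambda x)/f(x)\to\lambda^\rho$ as $x\to\infty$ for each $\lambda>0$.

\begin{corollary}\label{cor.RV}
Assume \eqref{H1} and \eqref{H2}, and let $f\in\mathrm{RV}_\infty(\rho)$ with $\rho<1$. Then every solution $x$ of \eqref{functional} satisfies $x(t)\sim F^{-1}(Mt)$.
\end{corollary}
\begin{proof}
Choose $\beta\in(\rho,1)$. Then $f(x)/x^\beta$ is regularly varying with negative index, and every such function is asymptotic to a non-increasing one \cite[Theorem 1.5.3]{BGT}. Apply Theorem~\ref{thm.dec}.
\end{proof}

For $\rho\neq0$ this is \cite[Theorem 9]{AP}. For $\rho=0$ it is proved in \cite[Theorems 14 and 15]{AP} when the delay is bounded, or under additional bounds on $f$. Corollary~\ref{cor.RV} removes these restrictions.

\section{An Example of Sublinearity}\label{sec.example}
The following staircase shows that Theorem~\ref{thm.main} is strictly more general than \cite[Theorem 4]{AP}.

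\begin{example}\label{ex}
Let $f$ be the continuous function which equals $1$ on $[0,4]$ and, for each $n\geq1$, is affine on $[4^n,4^n+1]$ and equals $2^n$ on $[4^n+1,4^{n+1}]$. Then:
\begin{enumerate}
\item[(i)] $f$ satisfies the hypotheses of Theorem~\ref{thm.main}, but not \eqref{APhyp};
\item[(ii)] positive solutions of $x'(t)=f(x(t-1))$, for which $M=1$, satisfy
\[
\liminf_{t\to\infty}\frac{x'(t)}{f(x(t))}\leq\frac12.
\]
\end{enumerate}
\end{example}

Under \eqref{APhyp}, the proof in \cite{AP} passes through the pointwise limit $x'/f(x)\to M$. Part (ii) shows that this limit can fail while \eqref{limit} holds.

\section{Proofs with Increasing Nonlinearity}\label{sec.inc}
The one lemma we need makes no monotonicity assumption on $f$.

\begin{lemma}\label{lem}
Assume \eqref{H1}--\eqref{H3}. If $x$ solves \eqref{functional} and $u(t)=\int_0^tf(x(r))\,dr$, then $x(t)\to\infty$ and $x(t)\sim Mu(t)$.
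\end{lemma}
\begin{proof}
Integrate \eqref{functional} over $[0,t]$ and exchange the order of integration, the integrands being positive. For $t\geq\tau$ this gives
\[
x(t)=c+\int_{[0,t]}\mu(ds)\,u(t-s),\qquad c:=\psi(0)+\int_{[0,\tau]}\mu_1(ds)\int_{-s}^0f(\psi(r))\,dr>0.
\]
Fix any $T\geq\tau$ with $\mu([0,T])>0$. As $u$ is non-negative and increasing,
\begin{equation}\label{sandwich}
\mu([0,T])\,u(t-T)\leq x(t)\leq c+Mu(t),\quad t\geq T.
\end{equation}
If $u$ were bounded, then $x$ would be bounded, so $u'=f(x)$ would be bounded away from zero, which is absurd. Hence $u\to\infty$, and $x\to\infty$ by \eqref{sandwich}. Now \eqref{H3} and \eqref{sandwich} give $u'=f(x)=o(x)=o(u)$. Thus $(\log u)'\to0$, and so $u(t-T)\sim u(t)$. Dividing \eqref{sandwich} by $u(t)$, we obtain
\[
\mu([0,T])\leq\liminf_{t\to\infty}\frac{x(t)}{u(t)}\leq\limsup_{t\to\infty}\frac{x(t)}{u(t)}\leq M.
\]
Let $T\to\infty$.
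\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Fix $0<a<M<b$. By Lemma~\ref{lem}, $x$ and $u$ tend to infinity, and $au\leq x\leq bu$ for large $t$. Since $u'=f(x)$, the chain rule and \eqref{mono} give
\[
\frac{d}{dt}F(au)=a\,\frac{f(x)}{f(au)}\geq a-o(1),\qquad
\frac{d}{dt}F(bu)=b\,\frac{f(x)}{f(bu)}\leq b+o(1).
\]
Integrating, and using that $F$ is increasing,
\[
at-o(t)\leq F(au(t))\leq F(x(t))\leq F(bu(t))\leq bt+o(t).
\]
Divide by $t$, let $t\to\infty$, and then let $a\uparrow M$ and $b\downarrow M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.inv}]
There are $K>0$ and $v_0>1$ such that
\[
\frac1v\leq\frac{K}{f(v)F(v)}=K(\log F)'(v),\quad v\geq v_0.
\]
For large $t$, integration between $F^{-1}(Mt)$ and $x(t)$ yields
\[
\left|\log\frac{x(t)}{F^{-1}(Mt)}\right|\leq K\left|\log\frac{F(x(t))}{Mt}\right|,
\]
and the right-hand side tends to zero by Theorem~\ref{thm.main}.
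\end{proof}

\section{Proofs with Decreasing Nonlinearity}\label{sec.dec}
\begin{proof}[Proof of Theorem~\ref{thm.dec}]
The function $g(v)=f(v)/v^\beta$ is bounded near infinity, so \eqref{H3} holds and Lemma~\ref{lem} applies. Fix $0<a<M<b$, so that $au\leq x\leq bu$ for large $t$. From $x\sim Mu$ and the decreasing form of \eqref{mono},
\begin{align*}
\frac{d}{dt}F(au)&=a\Bigl(\frac{x}{au}\Bigr)^{\beta}\frac{g(x)}{g(au)}\leq M\Bigl(\frac aM\Bigr)^{1-\beta}+o(1),\\
\frac{d}{dt}F(bu)&=b\Bigl(\frac{x}{bu}\Bigr)^{\beta}\frac{g(x)}{g(bu)}\geq M\Bigl(\frac bM\Bigr)^{1-\beta}-o(1).
\end{align*}
As $\beta<1$, the first constant is less than $M$ and the second is greater than $M$. Hence $F(au(t))<Mt<F(bu(t))$ for large $t$, that is,
\[
au(t)<F^{-1}(Mt)<bu(t).
\]
Since $a$ and $b$ may be taken arbitrarily close to $M$, we conclude that $F^{-1}(Mt)\sim Mu(t)\sim x(t)$.
\end{proof}

\section{Justification of the Example}\label{sec.just}
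The function $f$ of Example~\ref{ex} is non-decreasing, and $f(x)\leq\sqrt x$ for $x\geq1$. So it satisfies the hypotheses of Theorem~\ref{thm.main}. Condition \eqref{APhyp} would give $\phi(x+1)-\phi(x)\to0$ with $\phi$ bounded away from zero, and hence $f(x+1)/f(x)\to1$. But $f(4^n+1)=2f(4^n)$ for all $n\geq1$. This proves (i).

For (ii), note that $x'\geq1$ on $(0,\infty)$. For large $n$ there are therefore times $t_n\to\infty$ with $x(t_n)=4^n+1$, and $x(t_n-1)\leq4^n$. Consequently $x'(t_n)\leq f(4^n)=\frac12f(x(t_n))$.

\end{document}
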